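\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry}
\usepackage{amsmath,amssymb,amsthm,esint,mathrsfs}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\st}{\;\vert\;}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Sset}{\mathbb{S}}
\newcommand{\Bset}{\mathbb{B}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\defeq}{\triangleq}
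\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Lip}{Lip}

\title[Free homotopy decompositions by averages of variable radius]
{Estimates of free homotopy decompositions by averages of variable radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46E35 (55P99, 58D15)}
\keywords{Free homotopy; gap potential; bubbling; mean oscillation; tents}

\begin{document}

\begin{abstract}
A short proof is given of Van Schaftingen's theorem that a continuous map from
the sphere $\mathbb{S}^m$ into a compact Riemannian manifold, whose gap
potential is at most $\lambda$, splits up to free homotopy into at most
$C\lambda$ maps taken from a finite set that does not depend on the map.
The map is averaged over balls whose radius is a Lipschitz function of the
centre. This function is raised in at most $C\lambda$ steps, each of which
removes one bubble with a controlled Lipschitz constant.
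The argument needs no hyperbolic geometry and no covering or merging of balls,
and it applies as it stands to any connected compact Riemannian domain.
The scaling with respect to the gap for $m \ge 2$ is also recovered.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Gap potentials and the degree}

The homotopy class of a continuous map $f : \Sset^m \to \Sset^m$ is determined
by its \emph{degree}. Jean \textsc{Bourgain}, Ha\"im \textsc{Brezis} and Petru
\textsc{Mironescu} have bounded this integer by the \emph{critical Sobolev
energy} of $f$ in $W^{s,p}$, with $sp = m$ \cite{BBM}. It was then discovered by
Jean \textsc{Bourgain}, Ha\"im \textsc{Brezis} and \textsc{Nguy\^en}
Ho\`ai-Minh that small differences of values play no role \cite{BBN}: for small
$\varepsilon > 0$,
\begin{equation}
\label{eq_degree}
  \abs{\deg f}
  \le C_{\varepsilon, m}
  \iint\limits_{\substack{(x, y) \in \Sset^m \times \Sset^m\\
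      \abs{f(y) - f(x)} > \varepsilon}}
  \frac{\diff y \diff x}{\abs{y - x}^{2m}} .
\end{equation}
By Chebyshev's inequality, the \emph{gap potential} in \eqref{eq_degree} is at
most $\varepsilon^{-p}$ times the critical fractional Sobolev energy.
For $m \ge 2$, \textsc{Nguy\^en} has obtained \eqref{eq_degree} with a constant
of order $\varepsilon^m$ \cite{Nguyen}.

\subsection{Gap potentials and free homotopy decompositions}

For a general compact target $\NN$, maps of bounded energy can fill infinitely
many homotopy classes, because of the action of $\pi_1(\NN)$ on $\pi_m(\NN)$
\cite[theorem 1.2 and \S 2.2]{VS}. What can be controlled are the pieces of which
the map is made.

Throughout, manifolds have no boundary and homotopies are free. A \emph{small
ball} is an open geodesic ball whose radius is positive and less than the
injectivity radius; on $\Sset^m$ every radius in $(0, \pi)$ is allowed.

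\begin{definition}[Free homotopy decomposition]
\label{def_sphere}
We say that $f \in \CC(\Sset^m, \NN)$ \emph{decomposes freely into}
$f_1, \dotsc, f_k \in \CC(\Sset^m, \NN)$ if there are small balls
$B_1, \dotsc, B_k$ with disjoint closures and a map $g$ homotopic to $f$, which
is constant outside $B_1 \cup \dotsb \cup B_k$ and induces on each
$\bar{B}_i/\partial B_i \simeq \Sset^m$ a map homotopic to $f_i$.
For $k = 0$, this means that $f$ is homotopic to a constant.
\end{definition}

Decompositions under bounds on various critical Sobolev energies go back to Ernst
\textsc{Kuwert} \cite{Kuwert}, Frank \textsc{Duzaar} and Ernst \textsc{Kuwert}
\cite{DK}, Thomas \textsc{M\"uller} \cite{Muller}, and Richard \textsc{Schoen}
and Jon \textsc{Wolfson} \cite{SW}. Our purpose is to give a simpler proof of the
following result of Jean \textsc{Van Schaftingen} \cite[theorem 1.3]{VS}.

\begin{theorem}[Decomposition under a gap potential bound]
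\label{thm_sphere}
Given $m \ge 1$ and a compact Riemannian manifold $\NN$, there are constants
$\varepsilon_0 > 0$ and $C > 0$ and, for each $\lambda > 0$, a finite set
$\FF^\lambda \subset \CC(\Sset^m, \NN)$ with the following property.
If $0 < \varepsilon \le \varepsilon_0$, $f \in \CC(\Sset^m, \NN)$ and
\begin{equation}
\label{eq_hyp_sphere}
  \iint\limits_{\substack{(x, y) \in \Sset^m \times \Sset^m\\
      d_\NN(f(y), f(x)) > \varepsilon}}
  \frac{\diff y \diff x}{\abs{y - x}^{2m}}
  \le \lambda ,
\end{equation}
then $f$ decomposes freely into $f_1, \dotsc, f_k \in \FF^\lambda$, where
$k \le C \lambda$.
\end{theorem}

On other domains, the pieces are attached to a background map.

\begin{definition}[Decomposition upon a map]
\label{def_manifold}
Let $\MM$ be a connected compact Riemannian manifold of dimension $m$.
We say that $f \in \CC(\MM, \NN)$ \emph{decomposes freely into}
$f_1, \dotsc, f_k \in \CC(\Sset^m, \NN)$ \emph{upon} $f_0 \in \CC(\MM, \NN)$ if
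$f_0$ is homotopic to a map $g_0$ that is constant on a small ball $B_0$, and if
there are small balls $B_1, \dotsc, B_k$ with disjoint closures contained in
$B_0$ and a map $g$ homotopic to $f$, which equals $g_0$ outside
$B_1 \cup \dotsb \cup B_k$ and induces on $\bar{B}_i/\partial B_i \simeq \Sset^m$
a map homotopic to $f_i$ for $1 \le i \le k$.
\end{definition}

The same proof yields the corresponding statement \cite[theorem 7.5]{VS}.

\begin{theorem}[Decomposition on a compact manifold]
\label{thm_manifold}
Given compact Riemannian manifolds $\MM$ and $\NN$, with $\MM$ connected and of
dimension $m \ge 1$, there are constants $\varepsilon_0 > 0$ and $C > 0$ and,
for each $\lambda > 0$, finite sets $\FF^\lambda \subset \CC(\Sset^m, \NN)$ and
$\FF^\lambda_0 \subset \CC(\MM, \NN)$ with the following property.
If $0 < \varepsilon \le \varepsilon_0$, $f \in \CC(\MM, \NN)$ and
\begin{equation}
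\label{eq_hyp}
  \GG_\varepsilon(f) \defeq
  \iint\limits_{\substack{(x, y) \in \MM \times \MM\\
      d_\NN(f(y), f(x)) > \varepsilon}}
  \frac{\diff y \diff x}{d_\MM(y, x)^{2m}}
  \le \lambda ,
\end{equation}
then $f$ decomposes freely into $f_1, \dotsc, f_k \in \FF^\lambda$ upon some
$f_0 \in \FF^\lambda_0$, where $k \le C \lambda$.
\end{theorem}

An independent computation in section~\ref{section_scaling} adds the scaling of
\cite[theorems 5.8 and 7.15]{VS}.

\begin{theorem}[Decomposition under a scaled bound]
\label{thm_scaled}
If $m \ge 2$, theorems~\ref{thm_sphere} and~\ref{thm_manifold} remain true when
the integrals in \eqref{eq_hyp_sphere} and \eqref{eq_hyp} are multiplied by
$\varepsilon^m$.
\end{theorem}

\subsection{Strategy of the proof and earlier constructions}

We embed $\NN$ in a Euclidean space and let $F(x, t)$ be the mean of $f$ on the
ball of centre $x$ and radius $t$. Outside a \emph{bad set} $A$ of points
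$(x, t)$, this mean can be projected onto $\NN$. Every function $h \ge 0$ whose
graph avoids $A$ thus defines a map into $\NN$, the projection of $F(x, h(x))$,
and $h = 0$ gives $f$. We raise $h$, which is a homotopy, until its graph comes
near the lowest bad point above it. We jump over that point by taking the
\emph{maximum} of $h$ and of a \emph{tent} $(r - d_\MM(\cdot, a))_+$ whose graph
avoids $A$, and we start again. A jump changes the map in one ball only, and so
splits off one bubble. A single counting lemma provides the tents and bounds the
number of jumps.

Extending by averages, controlling the bad set by the gap potential and
concluding by Ascoli's theorem is the scheme of \cite{VS}, whose first two steps
come from \cite{BBM,BBN}. The difference lies in the treatment of the bad set.
In \cite{VS}, the hyperbolic volume of the bad set of the hyperharmonic
extension is estimated; the set is covered by hyperbolic balls; these are merged
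into disjoint ones; and the decomposition is extracted from the perforated space.
A general domain requires in addition a warped product, with estimates on its
distance, volume and injectivity radius, and the merging of balls with a horoball.
For the related problem of singular extension, Bohdan \textsc{Bulanyi} and Jean
\textsc{Van Schaftingen} have since obtained disjoint cells in another way, by
averaging over the translations and dilations of a multiscale cubical
decomposition of the half-space \cite{BVS}.

Here \emph{the tents need not be disjoint}: if the graphs of two functions avoid
$A$, then so does the graph of their maximum. This observation removes the
covering, the merging and the perforated space. We do not need the volume of
$A$ either.

Several ingredients are borrowed. The control of the distance from a mean to the
target by the mean oscillation, and the use of means of variable radius, are due
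to Richard \textsc{Schoen} and Karen \textsc{Uhlenbeck} \cite{SU82,SU83} (see
also \cite{BN}). Unions of tents are a standard device in harmonic analysis
\cite{CMS}, and starting from the smallest scale is customary in bubbling
analysis \cite{SaU}. Our choice of a tent is a discrete analogue of the choice of
good spheres by Mircea \textsc{Petrache} and Jean \textsc{Van Schaftingen}
\cite{PVS}, who handle overlaps by a Besicovitch-type argument. The bubble between
two maps is the difference element of obstruction theory, which Antoine
\textsc{Detaille} and Jean \textsc{Van Schaftingen} use without base point
under the name of topological disparity \cite{DVS}.

\section{Free homotopy decomposition and bubbles}

From now on $\MM$ is connected, compact and of dimension $m$. The reader who is
only interested in theorem~\ref{thm_sphere} can take $\MM = \Sset^m$.

Assume that $u, v \in \CC(\MM, \NN)$ coincide outside a small ball $B$, and let
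$\varphi$ be a diffeomorphism from the closed unit ball
$\bar{\Bset}^m \subset \Rset^m$ onto $\bar{B}$. We then say that $u$ and $v$
\emph{differ by the bubble} $w \in \CC(\Sset^m, \NN)$, where for
$(\xi, s) \in \Sset^m \subset \Rset^m \times \Rset$,
\begin{equation}
\label{eq_bubble}
  w(\xi, s) \defeq
  \begin{cases}
    u(\varphi(\xi)) & \text{if $s \ge 0$},\\
    v(\varphi(\xi)) & \text{if $s \le 0$}.
  \end{cases}
\end{equation}

\begin{lemma}[Adding a bubble]
\label{lemma_bubble}
Let $u$ and $v$ differ by the bubble $w$. If $v$ decomposes freely into
$f_1, \dotsc, f_k$, then $u$ decomposes freely into $f_1, \dotsc, f_k, w$.
The same holds for decompositions upon a map $f_0$.
\end{lemma}

Any homeomorphism $\bar{B}_i/\partial B_i \simeq \Sset^m$ is allowed here.
Prescribing orientations would only compose some pieces with a reflection. This
does not affect the theorems, since we shall control the pieces through their
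Lipschitz constants.

\begin{proof}[Proof of lemma~\ref{lemma_bubble}]
Let $g$ and the balls $B_i$ be given by the decomposition of $v$. We choose a
small ball $B_{k+1}$ whose closure misses $\bar{B}_1, \dotsc, \bar{B}_k$ (and
lies in $B_0$, for a decomposition upon $f_0$), so that $g$ is constant on
$\bar{B}_{k+1}$. In a connected manifold, any smoothly embedded closed $m$-ball is
carried onto any other by a diffeomorphism isotopic to the identity
\cite[chapter 8, theorem 3.1]{Hirsch}; for small balls of $\Sset^m$, a M\"obius
transformation does it. If $\Phi$ carries $\bar{B}_{k+1}$ onto $\bar{B}$, then
replacing $u$, $v$, $\varphi$ by $u \circ \Phi$, $v \circ \Phi$,
$\Phi^{-1} \circ \varphi$ preserves $w$ and the homotopy classes. We can thus
assume that $B = B_{k+1}$.

Let $(v_t)_{t \in [0, 1]}$ be a homotopy from $v$ to $g$. By the homotopy
extension property of the pair $(\bar{B}, \partial B)$, there is a homotopy
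$(u_t)_{t \in [0, 1]}$ with $u_0 = u$ and $u_t = v_t$ outside $B$.
Formula \eqref{eq_bubble} applied to $u_t$ and $v_t$ deforms $w$ into a map
that is given by $u_1 \circ \varphi$ on the upper hemisphere and is constant on
the lower one. Since collapsing a hemisphere is homotopic to a homeomorphism,
$u_1$ induces on $\bar{B}/\partial B \simeq \Sset^m$ a map homotopic to $w$.
As $u_1 = g$ outside $B$, the map $u_1$ realizes the required decomposition.
\end{proof}

\section{Estimates of free homotopy decompositions}
\label{section_proof}

\subsection{Extension by averages}

We embed $\NN$ smoothly in some $\Rset^\nu$ and shrink it so that
$\abs{p - q} \le \min(1, d_\NN(p, q))$ for all $p, q \in \NN$.
We fix $\varepsilon_0 > 0$ such that there is a Lipschitz retraction $\Pi$ onto
$\NN$ of the tubular neighbourhood
$\{p \in \Rset^\nu \st \dist(p, \NN) < 3 \varepsilon_0\}$.

On $\MM$, we write $d$ for the geodesic distance, $D$ for the diameter,
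$\inj \MM \le D$ for the injectivity radius, $B_t(x)$ for open balls and
$\abs{E}$ for the measure of a set $E$. By compactness, there is $C_1 \ge 1$
such that each exponential map $\exp_x$ is $C_1$-Lipschitz on the closed ball of
radius $D$ and
\begin{equation}
\label{eq_volume}
  \abs{B_t(x)} \ge t^m / C_1 \quad (0 < t \le D),
  \qquad
  \abs{B_t(x) \setminus B_s(x)} \le C_1 (t^m - s^m) \quad (0 \le s \le t).
\end{equation}
(For the second bound, a geodesic annulus lies in the image under $\exp_x$ of
the Euclidean annulus with the same radii.) The constants $C_i$, $\eta$ and $L$
depend only on $\MM$ and $\NN$.

For the rest of this section, we fix $\varepsilon \in (0, \varepsilon_0]$ and
$f \in \CC(\MM, \NN)$ with $\GG_\varepsilon(f) \le \lambda$. We define
$F : \MM \times [0, D] \to \Rset^\nu$ by
\[
  F(x, 0) \defeq f(x)
  \qquad \text{and} \qquad
  F(x, t) \defeq \fint_{B_t(x)} f \quad \text{if $t > 0$}.
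\]

\begin{lemma}[Lipschitz estimate on averages]
\label{lemma_lipschitz}
If $x, x' \in \MM$ and $t, t' \in (0, D]$, then
\[
  \abs{F(x, t) - F(x', t')} \le C_2 \, \frac{d(x, x') + \abs{t - t'}}{t} .
\]
\end{lemma}

\begin{proof}
The left-hand side is at most $1$, so we can assume that
$\sigma \defeq d(x, x') + \abs{t - t'} \le t$. Both $B \defeq B_t(x)$ and
$B' \defeq B_{t'}(x')$ contain $B_{t - \sigma}(x)$ and lie in
$B_{t + \sigma}(x)$. Hence, by \eqref{eq_volume},
\[
\begin{split}
  \abs{F(x, t) - F(x', t')}
  &= \frac{1}{\abs{B}}
    \biggl\lvert \int_\MM (\mathbf{1}_B - \mathbf{1}_{B'})
      \bigl(f - F(x', t')\bigr) \biggr\rvert\\
  &\le C_1^2 \, \frac{(t + \sigma)^m - (t - \sigma)^m}{t^m}
  \le m \, 2^m C_1^2 \, \frac{\sigma}{t} . \qedhere
\end{split}
\]
\end{proof}

By lemma~\ref{lemma_lipschitz} and the continuity of $f$, the function $F$ is
continuous. The \emph{bad set}
\[
  A \defeq \bigl\{(x, t) \in \MM \times [0, D] \st
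    \dist(F(x, t), \NN) \ge 3 \varepsilon_0 \bigr\}
\]
is therefore compact. It does not meet $\MM \times \{0\}$.

\subsection{Bad points and tents}

The gap potential enters only through the next lemma. It limits the length of a
sequence of bad points in which no point lies under the tent of a previous one.

\begin{lemma}[Counting bad points]
\label{lemma_count}
There are constants $L > 1$ and $C_3 > 0$ such that if
$(x_1, t_1), \dotsc, (x_k, t_k) \in A$ satisfy
\begin{equation}
\label{eq_separated}
  t_j + d(x_j, x_i) \ge L t_i \qquad \text{whenever $i < j$},
\end{equation}
then $k \le C_3 \lambda$.
\end{lemma}

\begin{proof}
We define $\eta > 0$ by $C_1^2 \eta^m = \varepsilon_0$, and we set
$L \defeq 1 + 4/\eta$, $V_i \defeq B_{t_i}(x_i)$ and
\[
  P_i \defeq \bigl\{(y, z) \in V_i \times V_i \st
    d(y, z) \ge \eta t_i \text{ and } d_\NN(f(y), f(z)) > \varepsilon \bigr\}.
\]
By \eqref{eq_volume}, the pairs with $d(y, z) < \eta t_i$ form a proportion at
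most $C_1^2 \eta^m = \varepsilon_0$ of $V_i \times V_i$. Since
$\abs{f(y) - f(z)} \le \min(1, d_\NN(f(y), f(z)))$, we get
\[
  3 \varepsilon_0
  \le \fint_{V_i} \abs{F(x_i, t_i) - f(z)} \diff z
  \le \fint_{V_i} \fint_{V_i} \abs{f(y) - f(z)} \diff y \diff z
  \le \varepsilon + \varepsilon_0 + \frac{\abs{P_i}}{\abs{V_i}^2} .
\]
Thus $\abs{P_i} \ge \varepsilon_0 \abs{V_i}^2$, and
\[
  \iint_{P_i} \frac{\diff y \diff z}{d(y, z)^{2m}}
  \ge \frac{\varepsilon_0 \abs{V_i}^2}{(2 t_i)^{2m}}
  \ge \frac{\varepsilon_0}{4^m C_1^2} \defeq \frac{1}{C_3} .
\]
If $i < j$ and $(y, z) \in P_i \cap P_j$, then $\eta t_j \le d(y, z) < 2 t_i$,
and so $t_j + d(x_j, x_i) < t_i + 2 t_j < L t_i$, contrary to
\eqref{eq_separated}. The sets $P_i$ are hence disjoint, and
$k / C_3 \le \GG_\varepsilon(f) \le \lambda$.
\end{proof}

We set $n \defeq \lfloor C_3 \lambda \rfloor + 1$ and $K \defeq L^n$.

\begin{lemma}[A tent avoiding the bad set]
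\label{lemma_tent}
For every $a \in \MM$ and $t > 0$, there is $r \in [L t, K t]$ such that the
graph of the function $(r - d(\cdot, a))_+$ does not meet $A$.
\end{lemma}

\begin{proof}
Otherwise, for each $i \in \{1, \dotsc, n\}$ there is $(x_i, t_i) \in A$ with
$t_i + d(x_i, a) = L^i t$. For $i < j$, the triangle inequality gives
\[
  t_j + d(x_j, x_i) \ge L^j t - d(x_i, a)
  \ge L \bigl(L^i t - d(x_i, a)\bigr) = L t_i .
\]
Since $n > C_3 \lambda$, this contradicts lemma~\ref{lemma_count}.
\end{proof}

\subsection{Proof of the theorems}

We call a function $h : \MM \to [0, D]$ \emph{admissible} if it is $1$-Lipschitz
and its graph does not meet $A$. We then define $f[h] \in \CC(\MM, \NN)$ by
\[
  f[h](x) \defeq \Pi\bigl(F(x, h(x))\bigr).
\]
In particular $f[0] = f$. For admissible $h$ and for $s \in (0, D]$, we have
three properties.
\begin{enumerate}
\item[(a)] If $h'$ is admissible, so is $\max(h, h')$, since its graph lies in
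the union of the two graphs.
\item[(b)] If $h \ge s$, then $f[h]$ is $(C_4/s)$-Lipschitz, with
$C_4 \defeq 2 C_2 \Lip \Pi$, by lemma~\ref{lemma_lipschitz}.
\item[(c)] If no $(x, t) \in A$ satisfies $h(x) \le t \le s$, then the functions
$\max(h, s')$, $0 \le s' \le s$, are admissible, and they give a homotopy from
$f[h]$ to $f[\max(h, s)]$.
\end{enumerate}

\begin{proof}[Proof of theorems~\ref{thm_sphere} and~\ref{thm_manifold}]
On the sphere $\abs{y - x} \le d(y, x)$, so that \eqref{eq_hyp_sphere} implies
\eqref{eq_hyp}. The above therefore applies to both theorems.

We set $\tau \defeq (\inj \MM)/(2K)$ and $h_0 \defeq 0$. Given an admissible
function $h_{j-1}$, we consider the compact set
\[
  \{(x, t) \in A \st h_{j-1}(x) \le t \le \tau\}.
\]
If it is empty, we stop and set $k \defeq j - 1$. Otherwise we pick in it a point
$(a_j, t_j)$ with $t_j > 0$ minimal, we take the radius
$r_j \in [L t_j, K t_j]$ given by lemma~\ref{lemma_tent} for $a_j$ and $t_j$,
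and we define
\[
  \tilde{h}_j \defeq \max(h_{j-1}, t_j/2),
  \qquad
  h_j \defeq \max\bigl(\tilde{h}_j, (r_j - d(\cdot, a_j))_+\bigr).
\]
We have $r_j \le K \tau < \inj \MM$, and both functions are admissible, by (c)
and (a). For $i < j$,
\[
  t_j \ge h_{j-1}(a_j) \ge h_i(a_j) \ge L t_i - d(a_j, a_i),
\]
so by lemma~\ref{lemma_count} the construction stops, with $k \le C_3 \lambda$.

By (c), the map $f[h_{j-1}]$ is homotopic to $f[\tilde{h}_j]$. The maps
$f[\tilde{h}_j]$ and $f[h_j]$ coincide outside the small ball $B_{r_j}(a_j)$,
and by (b) they are $(2 C_4/t_j)$-Lipschitz. Taking
$\varphi(\xi) = \exp_{a_j}(r_j \xi)$ in \eqref{eq_bubble}, we see that they differ
by a bubble $w_j$ whose Lipschitz constant, on each hemisphere and hence for the
geodesic distance on $\Sset^m$, is at most
\[
  C_1 r_j \cdot \frac{2 C_4}{t_j} \le 2 C_1 C_4 K .
\]
Finally, by the stopping rule, (c) and (b), the map $f[h_k]$ is homotopic to the
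$(C_4/\tau)$-Lipschitz map $w_0 \defeq f[\max(h_k, \tau)]$.

These Lipschitz bounds depend only on $\MM$, $\NN$ and $\lambda$. The maps into
$\NN$ that obey a given Lipschitz bound form a compact set, by Ascoli's theorem,
and two maps $u$, $v$ at uniform distance less than $3 \varepsilon_0$ are joined
by the homotopy $\Pi((1 - t) u + t v)$. There are thus finite sets
$\FF^\lambda \subset \CC(\Sset^m, \NN)$ and
$\FF^\lambda_0 \subset \CC(\MM, \NN)$, independent of $f$ and $\varepsilon$, such
that $w_1, \dotsc, w_k$ are homotopic to maps $f_1, \dotsc, f_k \in \FF^\lambda$
and $w_0$ is homotopic to a map $f_0 \in \FF^\lambda_0$.

Collapsing a small ball radially onto its centre shows that $f[h_k]$ is
homotopic to a map that is constant on the closure of this ball. Hence $f[h_k]$
has a decomposition upon $f_0$ with no pieces. Applying lemma~\ref{lemma_bubble}
to $f[\tilde{h}_j]$ and $f[h_j]$ for $j = k, \dotsc, 1$, we find that
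$f = f[h_0]$ decomposes freely into $f_1, \dotsc, f_k$ upon $f_0$.
This proves theorem~\ref{thm_manifold}.

When $\MM = \Sset^m$, the complement of the closure of a small ball is a small
ball, so the same collapse shows that $f[h_k]$ decomposes freely into the single
map $f_0$. By lemma~\ref{lemma_bubble} again, $f$ decomposes freely into
$f_0, \dotsc, f_k \in \FF^\lambda_0 \cup \FF^\lambda$.
If $C_3 \lambda \ge 1$, there are $k + 1 \le 2 C_3 \lambda$ pieces.
If $C_3 \lambda < 1$, then $A$ is empty by lemma~\ref{lemma_count}, and
$\Pi \circ F$ is a homotopy from $f$ to the constant $\Pi(F(\cdot, \pi))$, so that
no piece is needed. This proves theorem~\ref{thm_sphere}, with $C = 2 C_3$ and
the finite set $\FF^\lambda_0 \cup \FF^\lambda$.
\end{proof}

\begin{remark}
The variants for truncated energies \cite[theorems 4.6 and 7.14]{VS} follow for
$\varepsilon \le \varepsilon_0/2$, because
\[
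  \varepsilon \, \GG_{2 \varepsilon}(f)
  \le \iint_{\MM \times \MM}
    \frac{(d_\NN(f(y), f(x)) - \varepsilon)_+}{d(y, x)^{2m}} \diff y \diff x .
\]
\end{remark}

\section{Scaling of gap potentials}
\label{section_scaling}

Theorem~\ref{thm_scaled} rests on a comparison between two gaps. The midpoint
inequality and the covering of $\MM \times \MM$ used below are taken from
\cite[\S 5.1 and \S 7.3]{VS}. An absorption replaces the comparison between
truncated energies of different exponents in \cite[\S 5.2]{VS}.

\begin{proposition}[Comparison of gap potentials]
\label{prop_scaling}
If $m \ge 2$, then for every $f \in \CC(\MM, \NN)$ and
$0 < \varepsilon \le \delta$,
\[
  \delta^m \, \GG_\delta(f) \le C_5 \, \varepsilon^m \, \GG_\varepsilon(f).
\]
\end{proposition}

\begin{proof}
Any two points of the connected manifold $\MM$ lie in the interior of a smoothly
embedded closed $m$-ball $\Omega$. By compactness, finitely many such products
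$\Omega \times \Omega$ cover $\MM \times \MM$. The embeddings are bi-Lipschitz
and so change gap potentials by bounded factors. It thus suffices to prove the
estimate with the Euclidean ball $\bar{\Bset}^m$ in place of $\MM$.

For $t > 0$, the quantity
\[
  T(t) \defeq \iint_{\bar{\Bset}^m \times \bar{\Bset}^m}
    \frac{(d_\NN(f(y), f(x)) - t)_+}{\abs{y - x}^{2m}} \diff y \diff x
  = \int_t^{\infty} \GG_s(f) \diff s
\]
is finite, since $f$ is bounded and uniformly continuous. With $z = (x + y)/2$,
\[
  (d_\NN(f(y), f(x)) - 2t)_+
  \le (d_\NN(f(y), f(z)) - t)_+ + (d_\NN(f(z), f(x)) - t)_+ .
\]
By symmetry, the two terms have the same integral against $\abs{y - x}^{-2m}$.
In the second we substitute $y = 2z - x$, so that $\diff y = 2^m \diff z$ and
$\abs{y - x} = 2 \abs{z - x}$, and we obtain
\begin{equation}
\label{eq_midpoint}
  T(2t) \le 2^{1 - m} \, T(t).
\end{equation}
Since $s \mapsto \GG_s(f)$ is nonincreasing and $m \ge 2$,
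\[
  T(\varepsilon) \le \varepsilon \, \GG_\varepsilon(f) + T(2 \varepsilon)
  \le \varepsilon \, \GG_\varepsilon(f) + \tfrac{1}{2} T(\varepsilon),
\]
whence $T(\varepsilon) \le 2 \varepsilon \, \GG_\varepsilon(f)$.

If $\delta < 2 \varepsilon$, the conclusion follows from monotonicity. Otherwise
we take the integer $j \ge 0$ such that
$2^{j+1} \varepsilon \le \delta < 2^{j+2} \varepsilon$. By monotonicity and
\eqref{eq_midpoint},
\[
  2^j \varepsilon \, \GG_\delta(f) \le T(2^j \varepsilon)
  \le 2^{j(1 - m)} \cdot 2 \varepsilon \, \GG_\varepsilon(f),
\]
and therefore
$\delta^m \GG_\delta(f) \le 2^{2m + 1} \varepsilon^m \GG_\varepsilon(f)$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm_scaled}]
In both cases the assumption gives $\varepsilon^m \GG_\varepsilon(f) \le \lambda$.
By proposition~\ref{prop_scaling}, we have
$\GG_{\varepsilon_0}(f) \le C_5 \varepsilon_0^{-m} \lambda$, and
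section~\ref{section_proof} applies with $\varepsilon_0$ and
$C_5 \varepsilon_0^{-m} \lambda$ in place of $\varepsilon$ and $\lambda$.
\end{proof}

\section{Further problems}

Two questions raised in \cite{VS} are not settled by our argument.
First, the Lipschitz bound on our bubbles is a multiple of
$K \le L^{C_3 \lambda + 1}$. It is exponential in $\lambda$, like the one in
\cite{VS}, and leads to the same doubly exponential bound on the size of
$\FF^\lambda$.

\begin{problem}
How slowly can the number of elements of $\FF^\lambda$ in
theorem~\ref{thm_sphere} grow as $\lambda \to \infty$?
\end{problem}

Second, the absorption in the proof of proposition~\ref{prop_scaling} needs
$2^{1 - m} < 1$.

\begin{problem}
Can the assumption $m \ge 2$ be dropped from theorem~\ref{thm_scaled} for every
compact target $\NN$?
\end{problem}

For maps of the circle into itself, Xu'an \textsc{Dou} and Zeyu \textsc{Jin}
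treat the dependence of \eqref{eq_degree} on $\varepsilon$ by passing to powers
of the map \cite{DJ}; this relies on the group structure of the target.

\end{document}
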